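\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\hod}{\mathrm{HOD}}
\newcommand{\dd}{\boldsymbol{\delta}^{1}_{2}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\lh}{lh}

\begin{document}

\title[Countable covering and $\hod^{L(\R)}$]{An inner model with countable covering\\ need not compute $\hod^{L(\R)}$}
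\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming a proper class of Woodin cardinals, we construct a model of $\zfc$ and a ccc extension of it, both satisfying $\AD^{L(\R)}$, such that $\Theta^{L(\R)}$ of the ground model is smaller than $\dd$ of the extension. It follows that under $\AD^{L(\R)}$ an inner model with countable covering can compute $\hod^{L(\R)}$ incorrectly, which answers a question of Woodin. The construction applies to $L(D,\R)$ for every universally Baire set $D$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

An inner model $N$ has \emph{countable covering} if every countable subset of $N$ is contained in a member of $N$ which is countable in $N$. In the list of questions that closes \cite{woodin}, Woodin asks two things about an inner model of $\zfc$ with this property. Must it compute $\dd$ correctly, if every set has a sharp? Must it compute $\hod^{L(\R)}$ correctly, if $\AD^{L(\R)}$ holds? We answer the second question negatively. From a proper class of Woodin cardinals we obtain models $N\subseteq W$ of $\zfc+\AD^{L(\R)}$ such that $W$ is a ccc extension of $N$ and
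\[
\bigl(\Theta^{L(\R)}\bigr)^{N}<\bigl(\dd\bigr)^{W}.
\]
We do not settle the first question.

The earlier results point in the opposite direction. When there are large cardinals above the forcing, Foreman and Magidor \cite{fm} showed that reasonable forcing, and so ccc forcing, adds no class to a thin equivalence relation in $L(\R)$. Neeman and Zapletal \cite{nz} showed that proper forcing then preserves the theory of $L(\R)$ with real and ordinal parameters; see also \cite[Chapter 10]{woodin}. Schlicht \cite{schlicht} proved level by level versions of the first result in the projective hierarchy, and Castiblanco and Schlicht \cite{cs} showed that the classical tree forcings preserve $\dd$ if every real has a sharp. The forcings designed to increase $\dd$ in \cite{klz,clsch,dbv} all give some uncountable regular cardinal cofinality $\omega$, so they violate countable covering.

We work at the least cardinal which is Woodin in the model constructed over the sets of smaller rank. A genericity iteration at this cardinal is run until it produces a maximal tree, and $N$ is a L\'evy collapse of the model constructed over the common part of that tree. All the models along the way belong to a single analytic family of correct models, and this keeps $\Theta$ small in $N$. The tools are the branch theorems of Martin and Steel \cite{ms} and Woodin's extender algebra. The use of short and maximal trees comes from Woodin's work on $\hod$ (see \cite{sw}), and boundedness arguments for iterations appear in \cite[Lemma 3.15]{woodin} and \cite{hjorth}. Section 2 constructs the tree and Section 3 proves the main theorem. Section 4 explains why set forcing cannot give a negative answer to the first question.

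Throughout Sections 1--3 we assume that there is a proper class of Woodin cardinals, and we fix a universally Baire set $D\subseteq\R$. For Woodin's question it is enough to take $D=\varnothing$. Finite tuples of reals and formulas are coded as reals. By $D^{\#}$ we mean the set of pairs $(\varphi,x)$ such that $x\in\R$, $\varphi$ is a formula with a constant for $D$, and $L(D,\R)\vDash\varphi(x,\vec c\,)$ for an increasing tuple $\vec c$ of Silver indiscernibles of $L(D,\R)$.

\begin{fact}[{Woodin; see \cite[Chapter 2]{woodin} and \cite[Chapter 3]{larson}}]\label{fact:ub}
$L(D,\R)\vDash\AD$ and $D^{\#}$ exists. For every $\Lambda$ there are trees $S,\bar S$ such that, in $V$ and in every extension by a poset in $V_{\Lambda}$, $p[S]$ is the sharp of the canonical extension of $D$ and $p[\bar S]$ is the complement of $p[S]$.
\end{fact}

Call a nonempty set $\sigma\subseteq\R$ \emph{full} if it is closed under joins and Turing reducibility, and it meets every nonempty set of reals which is definable in $L(D,\R)$ from $D$, a member of $\sigma$, and indiscernibles.

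\begin{lem}\label{lem:full}
Let $\sigma$ be full.
\begin{enumerate}
\item $\R\cap L(D\cap\sigma,\sigma)=\sigma$, and there is an elementary $j_{\sigma}:L(D\cap\sigma,\sigma)\to L(D,\R)$ sending $D\cap\sigma$ to $D$. Its range consists of the sets definable from $D$, members of $\sigma$, and indiscernibles.
\item If $z\in\R$ and $C$ is a $\Sigma_{1}^{1}(z)$ set with $D^{\#}\cap\sigma\subseteq C\subseteq D^{\#}$, then
\[
\Theta^{L(D\cap\sigma,\sigma)}<\omega_{1}^{L[z]}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is standard. Let $\mathcal{H}$ be the class of sets definable from $D$, members of $\sigma$, and indiscernibles. Suppose that $L(D,\R)\vDash\exists w\,\psi(w,x,\vec c\,)$, where $x\in\sigma$. The set of reals $y$ such that some witness is ordinal definable from $D$ and $y$ is nonempty, so it contains some $y\in\sigma$. The least such witness for this $y$ is in $\mathcal{H}$. Thus $\mathcal{H}\prec L(D,\R)$. Fullness applied to singletons gives $\mathcal{H}\cap\R=\sigma$. So $\mathcal{H}$ collapses to $L(D\cap\sigma,\sigma)$, and we let $j_{\sigma}$ invert the collapse.

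(2) Put $R_{\varphi,x}=\{(y',y)\mid(\varphi,\langle x,y',y\rangle)\in D^{\#}\}$. Let $\varphi^{*}$ be the formula which says of $\langle x,y',y\rangle$, using the same indiscernibles as $\varphi$, that $R_{\varphi,x}$ is well-founded and contains $(y',y)$. Define a relation on triples, holding only between triples with the same first two entries, by
\[
(\varphi,x,y')\lhd(\varphi,x,y)\iff(\varphi^{*},\langle x,y',y\rangle)\in C.
\]
This relation is $\Sigma_{1}^{1}(z)$, and it is well-founded because $C\subseteq D^{\#}$. By the boundedness theorem for $\Sigma_{1}^{1}(z)$ well-founded relations, its rank $\rho$ is less than $\omega_{1}^{L[z]}$.

Let $<^{*}$ be the strict part of a prewellordering of $\sigma$ in $L(D\cap\sigma,\sigma)$. By (1), $j_{\sigma}(<^{*})=R_{\varphi,x}$ for some $\varphi$ and some $x\in\sigma$. If $y'<^{*}y$, then $(\varphi^{*},\langle x,y',y\rangle)\in D^{\#}\cap\sigma\subseteq C$. So $y\mapsto(\varphi,x,y)$ maps $<^{*}$ into $\lhd$, and $<^{*}$ has length at most $\rho$. Hence $\Theta^{L(D\cap\sigma,\sigma)}\leq\rho+1$.
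\end{proof}

\section{Short iteration trees}

Fix a Woodin cardinal $\Lambda$, trees $S,\bar S$ for $\Lambda$ as in Fact \ref{fact:ub}, and an inaccessible $\eta>\Lambda$ with $S,\bar S\in V_{\eta}$. Let $\tau$ be the set of triples $(\gamma,q,\dot x)$ such that $\gamma<\Lambda$, $\dot x$ is a nice $\Col(\omega,{<}\gamma)$-name for a real, and $q\in\Col(\omega,{<}\gamma)$ forces $\dot x\in p[S]$. Choose $A\subseteq\Lambda$ so that, for each $\xi<\Lambda$, the set $A\cap[\beth_{\xi},\beth_{\xi+1})$ codes the structure $(V_{\omega+\xi+1},\in,\tau\cap V_{\omega+\xi+1})$. Then whenever $\alpha=\beth_{\alpha}\leq\Lambda$,
\begin{equation}\label{eq:code}
V_{\alpha}=L_{\alpha}[A\cap\alpha]\quad\text{and}\quad\tau\cap V_{\alpha}\in L[A\cap\alpha].
\end{equation}
In particular $\Lambda$ is Woodin in $L[A]$. Let
\[
\delta=\text{the least }\alpha=\beth_{\alpha}\leq\Lambda\text{ which is Woodin in }L[A\cap\alpha].
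\]

\begin{defn}
A \emph{realizable model} is a countable transitive structure $H$ which embeds elementarily into $(V_{\eta},\in,\Lambda,A,S,\bar S)$, where the last four entries are constants. We write $A^{H},S^{H},\delta^{H},\dots$ for its versions of the objects above.
\end{defn}

As in \cite{ms}, the support of an extender may be any transitive set. An extender $E$ with critical point $\mu$ is \emph{suitable} if there is an inaccessible $\nu=\nu(E)$ with $\mu<\nu<\delta$ such that $E$ has support $V_{\nu+2}$ and
\[
V_{\nu+2}\subseteq\ult(V,E),\qquad i_{E}(\mu)>\nu,\qquad i_{E}(A\cap\mu)\cap\nu=A\cap\nu.
\]
Such an $E$ lies in $V_{\nu+\omega}$ and has strength exactly $\nu+2$. Its suitability can be checked in $(V_{\nu'},\in,A\cap\nu')$ for any inaccessible $\nu'\in(\nu,\delta)$.

By a \emph{tree} on a realizable $M$ we mean an iteration tree $\T$, with models $M_{\alpha}$, extenders $E_{\alpha}$ and embeddings $i_{\alpha,\beta}$, such that:
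\begin{itemize}
\item $E_{\alpha}$ is suitable in $M_{\alpha}$;
\item the ordinals $\nu_{\alpha}=\nu(E_{\alpha})$ are strictly increasing;
\item $E_{\alpha}$ is applied to $M_{\beta}$ for the least $\beta$ with $\crit(E_{\alpha})<\nu_{\beta}$.
\end{itemize}
These trees are plus two in the sense of \cite{ms}. The usual induction shows that if $\alpha\leq\beta$, then $M_{\alpha}$ and $M_{\beta}$ have the same $V_{\nu_{\alpha}+2}$ and the same $A\cap\nu_{\alpha}$, and $\nu_{\alpha}<\delta^{M_{\beta}}$. For $\T$ of limit length put
\[
\delta(\T)=\sup_{\alpha}\nu_{\alpha},\qquad a(\T)=\bigcup_{\alpha}\bigl(A^{M_{\alpha}}\cap\nu_{\alpha}\bigr).
\]
By \eqref{eq:code}, the \emph{common part} $\bigcup_{\alpha}V_{\nu_{\alpha}}^{M_{\alpha}}$ equals $L_{\delta(\T)}[a(\T)]$. If $b$ is a cofinal well-founded branch, then $\delta(\T)\leq\delta^{M_{b}}$, the ordinal $\delta(\T)$ is a limit of inaccessibles of $M_{b}$, the common part is $V_{\delta(\T)}^{M_{b}}$, and $a(\T)=A^{M_{b}}\cap\delta(\T)$.

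\begin{defn}
A tree $\T$ is \emph{short} if its models are well-founded and $\delta(\T\res\lambda)<\delta^{M_{\lambda}}$ for every limit $\lambda<\lh(\T)$. A short tree of limit length is \emph{maximal} if $\delta(\T)$ is Woodin in $L[a(\T)]$.
\end{defn}

Note that shortness only restricts the branches which $\T$ has already chosen. The goal of this section is the following.

\begin{thm}\label{thm:tree}
There are a countable ordinal $\kappa$, a set $B_{0}\subseteq\kappa$, a realizable model $M$ and a maximal tree $\T$ on $M$ of length $\kappa=\delta(\T)$ such that the following hold, where $P=L[a(\T)]$ and $W_{0}=L[B_{0}]$.
\begin{enumerate}
\item There is a realizable $M^{*}$ with $\delta^{M^{*}}=\kappa$ and $A^{M^{*}}\cap\kappa=a(\T)$. Moreover $V_{\kappa}^{P}=V_{\kappa}^{M^{*}}$ is the common part of $\T$.
\item $W_{0}$ is a generic extension of $P$ by a $\kappa$-cc poset of size at most $\kappa$.
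\item $\kappa=\omega_{1}^{W_{0}}$, $\T\in W_{0}$, and every model of $\T$ is countable in $W_{0}$.
\item There is a sequence $\langle H_{\xi}\mid\xi<\kappa\rangle\in W_{0}$ of realizable models such that, for every $\gamma<\kappa$ and every $X\subseteq\gamma$ in $W_{0}$, there is $\xi$ with $X\in H_{\xi}$ and $\gamma<\omega_{1}^{H_{\xi}}$.
\end{enumerate}
\end{thm}

We first state the two known results on which the proof rests. Let $\gamma$ be a limit of inaccessibles. Call $f:\gamma\to\gamma$ a \emph{counterexample over $V_{\gamma}$} if there is no extender $E\in V_{\gamma}$ whose critical point $\mu$ is closed under $f$ and whose strength is at least $i_{E}(f\res\mu)(\mu)$. This depends only on $V_{\gamma}$ and $f$, and $\gamma$ is Woodin exactly when there is no counterexample.

\begin{fact}[{Martin--Steel \cite[Theorems 3.12 and 2.2]{ms}}]\label{fact:ms}
\leavevmode
\begin{enumerate}
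\item Let $\T$ be a countable tree on a realizable model, where a final ultrapower is allowed to be ill-founded. Then either $\T$ has a last model and this model is realizable, or there are a limit $\lambda\leq\lh(\T)$ and a cofinal branch $b$ of $\T\res\lambda$ such that $M_{b}$ is realizable and, if $\lambda<\lh(\T)$, then $b\neq[0,\lambda)_{\T}$.
\item Let $b\neq c$ be cofinal branches of a plus two tree $\T$ of limit length. Then no $f:\delta(\T)\to\delta(\T)$ lying in the well-founded parts of both $M_{b}$ and $M_{c}$ is a counterexample over the common part.
\end{enumerate}
\end{fact}

Consider infinitary propositional formulas with one variable for each ordinal, so that a set of ordinals is a truth assignment. Let $E$ be suitable, with $\mu=\crit(E)$ and $\nu=\nu(E)$. The \emph{axioms of $E$} are the formulas
\[
i_{E}(\vec{\varphi}\,)_{\zeta}\to\bigvee_{\xi<\mu}\varphi_{\xi},
\]
where $\vec{\varphi}=\langle\varphi_{\xi}\mid\xi<\mu\rangle$ is a sequence of formulas in $V_{\mu}$, $\zeta<\nu$, and $i_{E}(\vec{\varphi}\,)_{\zeta}\in V_{\nu}$. Whether a set $B$ satisfies them depends only on $B\cap\nu$.

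The next fact is Woodin's theorem on the extender algebra with $\gamma$ generators. It holds for any family of extenders witnessing that $\gamma$ is Woodin. The suitable extenders are such a family, since we may reflect $a$ together with any other given set.

\begin{fact}[{Woodin; see \cite{farah} and \cite[Section 7.2]{steel}}]\label{fact:ea}
Suppose that $a\subseteq\gamma$ and $\gamma$ is Woodin in $L[a]$. Define suitability in $L[a]$ with $a,\gamma$ in place of $A,\delta$. In $L[a]$ there is a $\gamma$-cc poset $\BB$ of size at most $\gamma$ with the following property. If $B\subseteq\gamma$ is a set in $V$ which satisfies the axioms of all suitable extenders of $L[a]$, then $L[a,B]$ is a $\BB$-generic extension of $L[a]$.
\end{fact}

\begin{lem}\label{lem:real}
Let $H$ be realizable.
\begin{enumerate}
\item If $X\in H$ is a set of ordinals, then $L[X]^{H}\prec L[X]$. In particular $\power(\gamma)\cap L[X]\subseteq H$ for every ordinal $\gamma\in H$.
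\item $p[S^{H}]\subseteq D^{\#}$. If $k\in V$ is $H$-generic for a poset in $(V_{\Lambda})^{H}$, then $D^{\#}\cap H[k]=p[S^{H}]\cap H[k]$ and $\R\cap H[k]$ is full.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be an embedding witnessing that $H$ is realizable.

(1) The mouse $(X^{\#})^{H}$ embeds into $\pi(X)^{\#}$. So it is iterable, and it is the true sharp of $X$. The indiscernibles it generates are unbounded in the ordinals of $H$, and the conclusion follows.

(2) Applying $\pi$ to branches gives $p[S^{H}]\subseteq p[S]=D^{\#}$ and $p[\bar S^{H}]\subseteq p[\bar S]=\R\setminus D^{\#}$. By elementarity, every real of $H[k]$ lies in $p[S^{H}]$ or in $p[\bar S^{H}]$. This gives the equality. Also $H[k]$ believes that $p[S^{H}]$ is a sharp. So whenever $p[S^{H}]$ contains a statement ``there is a real $y$ with $\varphi(\langle x,y\rangle,\vec c\,)$'' with $x\in H[k]$, it contains $(\varphi,\langle x,y\rangle)$ for some $y\in H[k]$. Together with the equality, this shows that $\R\cap H[k]$ is full.
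\end{proof}

\begin{lem}\label{lem:short}
Let $\T$ be a countable short tree on a realizable model.
\begin{enumerate}
\item Every model of $\T$ is realizable, and so is the new model in any extension of $\T$ by one more ultrapower.
\item Suppose that $\T$ has limit length. Then it has a cofinal branch $b$ with $M_{b}$ realizable. If $\T$ is maximal, then $\delta^{M_{b}}=\delta(\T)$.
\item Suppose that $\T$ has limit length and is not maximal. Then the branch $b$ of \textup{(2)} is the only cofinal branch extending $\T$ to a short tree. It belongs to every transitive model $Q$ of $\zfc$ such that $\T\in Q$ and $\power(\delta(\T))\cap L[a(\T)]\subseteq Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with an observation. Let $\U$ be a tree of limit length with cofinal well-founded branches $b$ and $c$, where $M_{b}$ is realizable and $\delta(\U)<\delta^{M_{c}}$. Then $b=c$. Indeed, by the minimality of $\delta$, the model $M_{c}$ satisfies that $\delta(\U)$ is not Woodin in $L[a(\U)]$. So some $f\in M_{c}\cap L[a(\U)]$ is a counterexample over the common part. By Lemma \ref{lem:real}(1) we have $f\in M_{b}$, and Fact \ref{fact:ms}(2) gives $b=c$.

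It follows that the second alternative of Fact \ref{fact:ms}(1) cannot occur at a limit $\lambda<\lh(\T)$. Applying that fact to the initial segments of $\T$ of successor length, and to its one step extensions, gives (1). Applying it to $\T$ gives the branch $b$ in (2). By Lemma \ref{lem:real}(1) and the minimality of $\delta$, the tree $\T$ is maximal if and only if $\delta(\T)=\delta^{M_{b}}$. This proves (2), and with the observation it proves the first assertion of (3).

For the last assertion, fix a counterexample $f\in L[a(\T)]$ over the common part. Then $f\in Q\cap M_{b}$. Let $h$ be $V$-generic for $\Col(\omega,\theta)$, where $\theta\in Q$ is large enough that $\T$ and $f$ are hereditarily countable in $Q[h]$. By Fact \ref{fact:ms}(2) in $V[h]$, the branch $b$ is the only cofinal branch $c$ such that $f$ is in the well-founded part of $M_{c}$. The existence of such a $c$ is $\Sigma_{1}^{1}$ in a real of $Q[h]$ coding $\T$ and $f$. So $b\in Q[h]$, and it is definable there from $\T$ and $f$. By homogeneity, $b\in Q$.
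\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
We define reals $u_{\xi}\subseteq\omega$ by recursion on $\xi<\omega_{1}$, and put
\[
B=\{\omega\xi+n\mid\xi<\omega_{1},\ n\in u_{\xi}\}.
\]
Let $u_{\xi}$ code a realizable model $H_{\xi}$ such that $B\cap\omega\xi\in H_{\xi}$ and $\xi<\omega_{1}^{H_{\xi}}$. Such a model is obtained by collapsing a countable elementary substructure which contains $\xi$ and $B\cap\omega\xi$. Let $M=H_{0}$.

We build a short tree $\T$ on $M$. Call a suitable extender of $M_{\alpha}$ \emph{bad} if $B$ violates one of its axioms, as computed in $M_{\alpha}$. If $M_{\alpha}$ has no bad extender, we stop. Otherwise we choose a bad $E_{\alpha}$ by first minimizing $\nu(E)$, then minimizing $i_{E}(\crit(E))$, and then taking the first candidate in the canonical well-order of $(L_{\delta}[A])^{M_{\alpha}}$. At a countable limit stage $\lambda$ we stop if $\T\res\lambda$ is maximal, and otherwise we use the branch of Lemma \ref{lem:short}(3). The models are well-founded by Lemma \ref{lem:short}(1), given the following claim, which is proved along with the construction.

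\begin{claim}
The ordinals $\nu_{\alpha}$ are strictly increasing.
\end{claim}

\begin{proof}
By the agreement between the models, it is enough to show that $M_{\alpha+1}$ has no bad extender $F$ with $\nu(F)\leq\nu_{\alpha}$. If $\nu(F)<\nu_{\alpha}$, then $F$ is a bad extender of $M_{\alpha}$, contrary to the choice of $\nu_{\alpha}$.

Suppose that $\nu(F)=\nu_{\alpha}$. Let $U=\ult(M_{\alpha},E_{\alpha})$ and $\theta=i_{E_{\alpha}}(\crit(E_{\alpha}))$. The models $M_{\alpha+1}$ and $U$ have the same $V_{\theta+1}$ and the same $A\cap\theta$, so $F$ is suitable in $U$. Now $U\subseteq M_{\alpha}$, these two models have the same $V_{\nu_{\alpha}+2}$ and $A\cap\nu_{\alpha}$, and countable sequences from $V_{\nu_{\alpha}+2}$ are coded in $V_{\nu_{\alpha}+2}$. Hence $F$ is a suitable extender of $M_{\alpha}$, with the same axioms and the same value of $i_{F}(\crit(F))$. This value is below $\theta$, because $\theta$ is inaccessible in $U$. This contradicts the second minimization.
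\end{proof}

\begin{claim}
The construction stops at a countable stage.
\end{claim}

\begin{proof}
Suppose that $\T$ has length $\omega_{1}$. Let $Q$ be realizable via an embedding $\pi$ with $\T,B\in\operatorname{ran}(\pi)$, and let $\alpha=\omega_{1}^{Q}=\crit(\pi)$. Then $\pi(\T\res\alpha)=\T$ and $\pi(B\cap\alpha)=B$. Since $\T\res\alpha$ is not maximal, Lemmas \ref{lem:real}(1) and \ref{lem:short}(3) give $b=[0,\alpha)_{\T}\in Q$. So $c=\pi(b)$ is a cofinal branch of $\T$ with $c\cap\alpha=b$, and therefore $\alpha\in c$. For $\xi\in b$ and $x\in M_{\xi}$ we have $\pi(i_{\xi,\alpha}(x))=i_{\xi,c}(x)$. Thus $\pi\res M_{\alpha}=i_{\alpha,c}$.

Let $\beta+1$ be the successor of $\alpha$ in $c$. Then $\crit(E_{\beta})=\alpha$ and $\crit(i_{\beta+1,c})\geq\nu_{\beta}$. As $E_{\beta}$ is bad, there are a sequence $\vec{\varphi}\in M_{\beta}$ of $\alpha$ formulas from $V_{\alpha}^{M_{\beta}}$ and $\zeta<\nu_{\beta}$ such that $B$ satisfies no entry of $\vec{\varphi}$, but satisfies
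\[
\psi=i_{E_{\beta}}(\vec{\varphi}\,)_{\zeta}\in V_{\nu_{\beta}}^{M_{\beta}}.
\]
By agreement, $\vec{\varphi}\in M_{\alpha}$ and $i_{\alpha,\beta+1}(\vec{\varphi}\,)_{\zeta}=\psi$. The map $i_{\beta+1,c}$ fixes $\zeta$ and $\psi$, so $\psi$ is an entry of $\pi(\vec{\varphi}\,)$. By the elementarity of $\pi$, the set $B\cap\alpha$ satisfies some entry of $\vec{\varphi}$. These entries only mention ordinals below $\alpha$, so $B$ satisfies the same entry, a contradiction.
\end{proof}

Let $\T$ be the resulting tree. If it has a last model $M_{\alpha}$, let $M^{*}=M_{\alpha}$. Otherwise $\T$ is maximal, and we let $M^{*}=M_{b}$ for the branch $b$ of Lemma \ref{lem:short}(2). In both cases put
\[
\kappa=\delta^{M^{*}},\qquad a=A^{M^{*}}\cap\kappa,\qquad B_{0}=B\cap\kappa,\qquad W_{0}=L[B_{0}].
\]
By Lemma \ref{lem:real}(1) and \eqref{eq:code}, $\kappa$ is Woodin in $L[a]$ and $V_{\kappa}^{L[a]}=V_{\kappa}^{M^{*}}$. The model $M^{*}$ has no bad extender. In the first case this is why we stopped. In the second case, a bad $F$ would have $\nu(F)<\nu_{\alpha}$ for some $\alpha$ and would be bad in $M_{\alpha}$. So by Fact \ref{fact:ea}, $L[a,B_{0}]$ is an extension of $L[a]$ by a $\kappa$-cc poset of size at most $\kappa$.

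We check that $\T\in W_{0}$. The real $u_{0}$ is in $W_{0}$, so $M$ is countable there. Run the construction in $W_{0}$ with $B_{0}$ in place of $B$, at limit stages taking the unique branch which keeps the tree short. The choice of $E_{\alpha}$ depends only on $M_{\alpha}$ and $B\cap\nu_{\alpha}$, and $\nu_{\alpha}<\kappa$. The branches chosen by $\T$ are in $W_{0}$ by Lemma \ref{lem:short}(3). So by induction this construction reproduces $\T$. It follows that $a\in W_{0}$ and $W_{0}=L[a,B_{0}]$. In particular $\kappa$ is regular in $W_{0}$. Each $\xi<\kappa$ is countable in $W_{0}$, since $u_{\xi}\in W_{0}$. Hence $\kappa=\omega_{1}^{W_{0}}$.

We can now exclude the first case. Suppose that $\T$ has a last model $M_{\alpha}$. The $\nu_{\beta}$ for $\beta<\alpha$ are increasing and below $\kappa$, so $\alpha\leq\kappa$. If $\alpha=\kappa$, then $\delta(\T\res\kappa)=\kappa=\delta^{M_{\kappa}}$, contrary to shortness. If $\alpha<\kappa$, then $M_{\alpha}$ is countable in $W_{0}$, although $\kappa\in M_{\alpha}$. This is impossible as well.

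So $\T$ is maximal, $\delta(\T)=\kappa$ and $a(\T)=a$. The regularity of $\kappa$ in $W_{0}$ gives $\lh(\T)=\kappa$, and so each model of $\T$ is countable in $W_{0}$. This proves (1)--(3).

For (4), the sequence $\langle H_{\xi}\mid\xi<\kappa\rangle$ is coded by $B_{0}$. Let $X\subseteq\gamma<\kappa$ with $X\in W_{0}$. By condensation and the regularity of $\kappa$ in $W_{0}$, we have $X\in L[B\cap\omega\xi]$ for some $\xi\in[\gamma,\kappa)$. Then $X\in H_{\xi}$ by Lemma \ref{lem:real}(1), and $\gamma<\omega_{1}^{H_{\xi}}$.
\end{proof}

\section{The main theorem}

\begin{thm}\label{thm:main}
Suppose that there is a proper class of Woodin cardinals, and let $D\subseteq\R$ be universally Baire. Then there are inner models $N\subseteq W$ of $\zfc+\mathrm{GCH}$ such that:
\begin{enumerate}
\item $W$ is a generic extension of $N$ by a poset which in $N$ is ccc and has size at most $\aleph_{1}$.
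\item $D\cap N\in N$, $D\cap W\in W$, and there are elementary embeddings
\[
L(D\cap N,\R^{N})\longrightarrow L(D\cap W,\R^{W})\longrightarrow L(D,\R).
\]
In particular, both $N$ and $W$ satisfy $\AD^{L(\R)}$.
\item $\Theta^{L(D\cap N,\R^{N})}<(\dd)^{W}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the objects given by Theorem \ref{thm:tree}. Since $\kappa$ is countable and $B_{0}^{\#}$ exists, there is in $V$ a $W_{0}$-generic $g\subseteq\Col(\omega,{<}\kappa)$. Put
\[
N=P[g],\qquad W=W_{0}[g].
\]
The cardinal $\kappa$ is inaccessible in $P$, so $\kappa=\omega_{1}^{N}$. In $W_{0}$ the poset $\Col(\omega,{<}\kappa)$ is a finite support product of countable posets, so it is ccc and $\kappa=\omega_{1}^{W}$. Each of $N$ and $W$ is constructible from a subset of its $\omega_{1}$, so both satisfy $\mathrm{GCH}$.

(1) Write $W_{0}=P[G]$, where $G$ is generic for a $\kappa$-cc poset $\BB\in P$ of size at most $\kappa$. Then $G\times g$ is $P$-generic, so $W=N[G]$. In $P$ the L\'evy collapse is $\kappa$-Knaster, so its product with $\BB$ is $\kappa$-cc. Hence $\BB$ is ccc in $N$.

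(2) Let $x\in\R^{N}$. Then $x\in P[g\res\gamma]$ for some $\gamma<\kappa$. Let $H$ be either $M^{*}$ or a model $M_{\alpha}$ of $\T$ with $\gamma<\nu_{\alpha}$. By Theorem \ref{thm:tree}(1), $H$ and $P$ have the same subsets of $\Col(\omega,{<}\gamma)$ and the same nice names for reals. So $g\res\gamma$ is $H$-generic and
\[
\R\cap H[g\res\gamma]=\R\cap P[g\res\gamma].
\]
The model $H$ is realizable, so Lemma \ref{lem:real}(2) applies, and we draw three conclusions. First, every real of $N$ lies in a full subset of $\R^{N}$, so $\R^{N}$ is full. Second, taking $H=M_{\alpha}$,
\begin{equation}\label{eq:cover}
D^{\#}\cap N\subseteq\bigcup_{\alpha<\kappa}p[S^{M_{\alpha}}].
\end{equation}
Third, taking $H=M^{*}$, the set $D^{\#}\cap N$ consists of the reals $\dot x^{g\res\gamma}$ such that $\gamma<\kappa$ and $(\gamma,q,\dot x)\in\tau^{M^{*}}$ for some $q\in g$. By \eqref{eq:code} we have $(\tau\cap V_{\kappa})^{M^{*}}\in P$. So $D^{\#}\cap N\in N$, and therefore $D\cap N\in N$.

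Now let $x\in\R^{W}$. Since $\Col(\omega,{<}\kappa)$ is ccc in $W_{0}$, there is $\gamma<\kappa$ such that $x$ has a $\Col(\omega,{<}\gamma)$-name coded by a subset of $\gamma$ in $W_{0}$. By Theorem \ref{thm:tree}(4), this name is in some $H_{\xi}$ with $\gamma<\omega_{1}^{H_{\xi}}$. As $H_{\xi}\in W_{0}$, the filter $g\res\gamma$ is $H_{\xi}$-generic, and $x\in H_{\xi}[g\res\gamma]\subseteq W$. By Lemma \ref{lem:real}(2), $\R^{W}$ is full and
\[
D^{\#}\cap W=W\cap\bigcup_{\xi<\kappa}p[S^{H_{\xi}}]\in W.
\]
Lemma \ref{lem:full}(1) now gives $j_{\R^{N}}$ and $j_{\R^{W}}$, and the range of the first is contained in the range of the second. The required embeddings are $j_{\R^{W}}^{-1}\circ j_{\R^{N}}$ and $j_{\R^{W}}$. Determinacy follows from Fact \ref{fact:ub} by elementarity.

(3) Let $u\in W_{0}$ be a real coding $M$. Let $h\in V$ be $L[u]$-generic for $\Col(\omega,\kappa)$, and let $z\in L[u][h]$ be a real coding $u$ together with a well-order of $\omega$ of type $\kappa$. Then
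\[
\omega_{1}^{L[z]}\leq(\kappa^{+})^{L[u]}.
\]
Let $C$ be the union of the sets $p[S^{K}]$, where $K$ ranges over the last models of all short trees on $M$ which have successor length less than $\kappa$ and all of whose models have height less than $\kappa$.

The set $C$ is $\Sigma_{1}^{1}(z)$. Indeed, $r\in C$ if and only if there is a real coding the following objects:
\begin{itemize}
\item a countable system of countable structures, extenders and maps, starting with a copy of $M$ and having a last structure $K$, which satisfies all the clauses in the definition of a short tree other than well-foundedness;
\item order preserving maps of the index set, and of the ordinals of each structure, into proper initial segments of $\kappa$;
\item a branch of $S^{K}$ with first coordinate $r$.
\end{itemize}
These requirements are arithmetical in the code, $r$ and $z$.

By Lemma \ref{lem:short}(1) every such $K$ is realizable, so $C\subseteq D^{\#}$ by Lemma \ref{lem:real}(2). By Theorem \ref{thm:tree}(3), each $\T\res(\alpha+1)$ with $\alpha<\kappa$ is one of the trees in the definition of $C$. So \eqref{eq:cover} gives $D^{\#}\cap N\subseteq C$. By Lemma \ref{lem:full}(2),
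\[
\Theta^{L(D\cap N,\R^{N})}<\omega_{1}^{L[z]}\leq(\kappa^{+})^{L[u]}.
\]
Finally, $u\in W$ and $\kappa=\omega_{1}^{W}$, so $(\kappa^{+})^{L[u]}\leq\omega_{2}^{L(\R^{W})}$. Since $L(\R^{W})\vDash\AD$, the last ordinal is $(\dd)^{W}$ by a theorem of Martin (see \cite{kanamori}).
\end{proof}

\begin{cor}\label{cor:hod}
If $\zfc$ with a proper class of Woodin cardinals is consistent, then so is $\zfc+\AD^{L(\R)}$ together with the existence of an inner model $N$ of $\zfc+\AD^{L(\R)}$ which has countable covering and satisfies
\[
\bigl(\hod^{L(\R)}\bigr)^{N}\neq\hod^{L(\R)}.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $D=\varnothing$. The model $N$ is constructible from a set in $W$, so it is a definable class there. It has countable covering in $W$ because the extension is ccc.

Let $\lambda=(\dd)^{W}=\omega_{2}^{L(\R^{W})}$. Under $\AD$, the $\omega$-club filter on $\omega_{2}$ is a normal ultrafilter (see \cite{kanamori}). This filter is ordinal definable, so $\lambda$ is measurable in $\hod^{L(\R^{W})}$. On the other hand, by a theorem of Woodin (see \cite{sw}), $\hod^{L(\R^{N})}=L[Z]$ for some $Z\subseteq\Theta^{L(\R^{N})}$. By Theorem \ref{thm:main}(3), $Z$ is a bounded subset of $\lambda$. So $\lambda$ is not measurable in $L[Z]$, by Scott's argument.
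\end{proof}

\begin{rem}
\leavevmode
\begin{enumerate}
\item The models $L(\R^{N})$ and $L(\R^{W})$ have the same theory with parameters from $\R^{N}$, and the same $\omega_{1}$. But every elementary embedding from the first into the second moves $(\dd)^{N}$. So in the embedding theorem of \cite{nz}, the large cardinals cannot be replaced by $\AD^{L(\R)}$ in both models, even for ccc posets of size $\aleph_{1}$.
\item The same holds for the theorem of \cite{fm}. Consider the thin equivalence relation which identifies $x$ and $y$ when $(\omega_{1}^{+})^{L[x]}=(\omega_{1}^{+})^{L[y]}$ (see \cite{cs}). In $W$, the real $u$ is equivalent to no real of $N$.
\end{enumerate}
\end{rem}

\section{Open questions}

Our models are constructible from subsets of their $\omega_{1}$, so they do not satisfy that every set has a sharp. One might hope to add the missing sharps and thereby answer Woodin's first question too. This cannot be done while $W$ remains a set generic extension of $N$. The reason is a known reflection argument in the style of \cite{fm} and \cite{woodin}, which we recall.

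Suppose that $W$ is a set generic extension of $N$, that $N$ has countable covering in $W$, and that every set in $W$ has a sharp. Set forcing does not add sharps, so every set in $N$ has its sharp in $N$. In both models $\dd$ is the supremum of the ordinals $(\omega_{1}^{+})^{L[x]}$ for $x\in\R$.

Work in $W$ and fix a real $x$. Let $X\in N$ be a set of ordinals coding the poset and a name for $x$. Take a countable $Y\prec H(\theta)$, for $\theta$ large, which contains $X^{\#}$, $x$ and the generic filter. By covering there is $Z\prec X^{\#}$ in $N$, countable in $N$, with $Y\cap X^{\#}\subseteq Z$. Let $X_{Y}$ and $X_{Z}$ be the images of $X$ under the two collapses. The inclusion induces an embedding of $X_{Y}^{\#}$ into $X_{Z}^{\#}$, and hence an elementary embedding of $L[X_{Y}]$ into $L[X_{Z}]$ which fixes $\omega_{1}$. The real $x$ is generic over $L[X_{Y}]$ for a countable poset, and $X_{Z}$ is coded by a real of $N$. Therefore
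\[
(\omega_{1}^{+})^{L[x]}\leq(\omega_{1}^{+})^{L[X_{Y}]}\leq(\omega_{1}^{+})^{L[X_{Z}]}\leq(\dd)^{N},
\]
and so $(\dd)^{W}=(\dd)^{N}$.

Thus a counterexample to the first question cannot be a ground of the universe. We do not know whether, when every set has a sharp, an arbitrary inner model of $\zfc$ with countable covering computes $\dd$ correctly.

\end{document}
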